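\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ep}{\epsilon}
\newcommand{\uh}{\overline{h}}
\newcommand{\lh}{\underline{h}}

\begin{document}

\title[Mean complexity, sequence entropy and models]{Mean complexity, sequence entropy and strictly ergodic models}
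\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Jewett--Krieger theorem that controls complexity at every scale from polynomial to exponential. Above the polynomial scale it is an exact variational principle: the infimum of the upper complexity rates of the strictly ergodic zero-dimensional models of an ergodic system equals its almost sure information rate. At every subexponential scale we characterize the systems that have a strictly ergodic subshift model of that complexity. We also show that complexity in the mean determines the least lower complexity rate of such a model up to absolute constants. As an application, we characterize the systems that have a strictly ergodic subshift model with zero topological sequence entropy along all sequences of polynomial growth.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{topological dynamical system} (\emph{t.d.s.}) $(Z,S)$ consists of a compact metric space $Z$ and a homeomorphism $S$ of $Z$. It is \emph{strictly ergodic} if it is minimal and carries exactly one invariant Borel probability measure. In this paper a \emph{measure-preserving system} (\emph{m.p.s.}) $(X,\B,\mu,T)$ is always an invertible \emph{ergodic} transformation of a \emph{non-atomic} standard probability space. A \emph{model} of it is a t.d.s.\ which, with one of its invariant measures, is isomorphic to $(X,\B,\mu,T)$.

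\medskip

Kushnirenko \cite{Kus} introduced sequence entropy to study systems of zero entropy. Goodman \cite{Goo} studied its topological version and found that the variational principle fails for it. Local entropy theory recovers part of the lost connection. Huang, Maass and Ye \cite{HMY} described the sequence entropy tuples of a measure through its Kronecker factor, and Kerr and Li \cite{KL} described the topological ones through independence. Li, Liu, Tu and Yu \cite{LLTY} proved that the sequence entropy tuples of an ergodic measure are exactly its mean sensitive tuples; see also \cite{GM}. Their conjecture that mean sensitive tuples of a minimal t.d.s.\ are IT-tuples was confirmed by Liu, Xu and Zhang \cite{LXZ}, and Liu \cite{Liu} related multivariate mean sensitivity to the fibres over the maximal equicontinuous factor.

These theorems say where complexity is present. Both sides of the correspondence also have a size. The size of mean sensitivity is the growth of covering numbers in the mean (Hamming) metric. These numbers are bounded exactly when the spectrum is discrete \cite{Fer,HLTXY}, and their growth rate is the slow entropy of Katok and Thouvenot \cite{KT}. The size of topological sequence entropy is the density of the sequences that detect it, which is governed by word complexity \cite{DHP}. For a fixed t.d.s.\ the two sizes can differ, even in the uniquely ergodic case \cite{ADP}.

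One can still hope for a good model. The Jewett--Krieger theorem \cite{Jew,Kri} provides a strictly ergodic model, and its topological entropy equals the entropy of $\mu$. When that entropy is zero, the theorem gives no rate. Strictly ergodic subshifts of prescribed complexity have been constructed \cite{GMZ}, but without prescribing the m.p.s.\ they carry.

\begin{ques}
How small can the complexity of a strictly ergodic model of a given m.p.s.\ be, and which measure-theoretic quantity decides this?
\end{ques}

We answer this question for zero-dimensional models. A \emph{scale} is a non-decreasing function $g\colon\N\to(0,\infty)$ such that $g(n)/n$ is non-increasing and
\[
\kappa(g):=\limsup_{n\to\infty}\frac{\log n}{g(n)}<\infty .
\]
Examples are $\log(n+1)$, with $\kappa=1$, and $n^s$ for $0<s\le1$, with $\kappa=0$. For a finite clopen partition $P$ of a zero-dimensional t.d.s.\ $(Z,S)$, let $p_P(n)$ be the number of non-empty atoms of $\bigvee_{i=0}^{n-1}S^{-i}P$, and put
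\[
\uh_g(Z)=\sup_P\limsup_{n\to\infty}\frac{\log p_P(n)}{g(n)},\qquad
\lh_g(Z)=\sup_P\liminf_{n\to\infty}\frac{\log p_P(n)}{g(n)}.
\]
For a subshift $Y$ these are the upper and lower limits of $\log p_Y(n)/g(n)$, where $p_Y(n)$ counts the words of length $n$ in $Y$.

For a finite measurable partition $\alpha$ of $X$, let $I_n^\alpha(x)$ be minus the logarithm of the measure of the atom of $\bigvee_{i=0}^{n-1}T^{-i}\alpha$ containing $x$. The function $\limsup_n I^\alpha_n/g(n)$ is a.e.\ equal to a constant $r_g(\alpha)$. A \emph{generating chain} is a refining sequence $(\alpha_k)$ of finite partitions whose $T$-translates generate $\B$. The \emph{information rate} of $\mu$ at the scale $g$ is
\[
r_g(\mu)=\inf\Big\{\sup_k r_g(\alpha_k)\colon (\alpha_k)\text{ is a generating chain}\Big\}.
\]
It involves only the eventual behaviour of typical orbits, whereas $\uh_g$ counts every word of every orbit.

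\begin{thm}\label{thm:vp}
Let $(X,\B,\mu,T)$ be an m.p.s.\ and $g$ a scale. Then
\[
r_g(\mu)\le\inf_Z\uh_g(Z)\le r_g(\mu)+12\,\kappa(g),
\]
where $Z$ runs over the strictly ergodic zero-dimensional models. In particular, if $g(n)/\log n\to\infty$, then $\inf_Z\uh_g(Z)=r_g(\mu)$.
\end{thm}

For $g(n)=n$ the number $r_g(\mu)$ is the entropy, by the Shannon--McMillan--Breiman theorem, so Theorem \ref{thm:vp} contains the Jewett--Krieger theorem for finite entropy. The next result is the counterpart of Krieger's finite generator theorem. With $g(n)=\log(n+1)$ it characterizes the systems that have a strictly ergodic model of polynomial word complexity.

\begin{thm}\label{thm:gen}
Let $(X,\B,\mu,T)$ be an m.p.s.\ and $g$ a scale with $g(n)=o(n)$. The following are equivalent:
\begin{enumerate}
\item there is a strictly ergodic subshift model $Y$ on three symbols with $\log p_Y(n)=O(g(n))$;
\item there is a finite generator $\alpha$ with $I_n^\alpha(x)=O(g(n))$ for a.e.\ $x$;
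\item $r_g(\mu)<\infty$.
\end{enumerate}
\end{thm}

For instance, every ergodic unipotent translation of a homogeneous space of finite volume has a strictly ergodic subshift model of polynomial complexity (Corollary \ref{cor:lip}).

For lower limits the deciding quantity is complexity in the mean. Let $\cN(\alpha,n,\ep)$ be the least number of open balls of radius $\ep$, in the normalized Hamming metric on $\alpha$-names of length $n$, whose union has measure greater than $1-\ep$. The lower slow entropy at the scale $g$ is
\[
m_g(\mu)=\sup_{\alpha}\,\sup_{\ep>0}\,\liminf_{n\to\infty}\frac{\log \cN(\alpha,n,\ep)}{g(n)}.
\]

\begin{thm}\label{thm:mean}
Let $(X,\B,\mu,T)$ be an m.p.s.\ and $g$ a scale with $g(n)=o(n)$. Every zero-dimensional model $Z$ satisfies $\lh_g(Z)\ge m_g(\mu)$. If $m_g(\mu)<\infty$, there is a strictly ergodic subshift model $Y$ with
\[
\lh_g(Y)\le 24\,m_g(\mu)+33\,\kappa(g).
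\]
\end{thm}

Finally we return to sequence entropy. For $0\le s<1$, call a t.d.s.\ \emph{$s$-null} if its topological sequence entropy vanishes along every increasing sequence $(a_i)$ such that $a_i=O(i^t)$ for some $t$ with $st<1$. Thus $0$-null means null along all sequences of polynomial growth. Write $H_n(\alpha)=\int I_n^\alpha\,d\mu$ for the Shannon entropy of $\bigvee_{i=0}^{n-1}T^{-i}\alpha$.

\begin{thm}\label{thm:seq}
Let $(X,\B,\mu,T)$ be an m.p.s.\ and $0\le s<1$. The following are equivalent:
\begin{enumerate}
\item there is an $s$-null strictly ergodic subshift model;
\item there is an $s$-null zero-dimensional model;
\item $\B$ is generated by the translates of countably many finite partitions $\alpha$, each with $H_n(\alpha)\le n^{s+o(1)}$;
\item there is a finite generator $\alpha$ with $H_n(\alpha)\le n^{s+o(1)}$.
\end{enumerate}
\end{thm}

We do not obtain a variational principle along a single prescribed sequence, we make no claim about models of positive dimension, and we have not optimized the numerical constants.

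Three ideas in the proofs are classical. Strict ergodicity is obtained by repeatedly overwriting atypical blocks, as in \cite{HR,Wei}. The passage to a subshift writes codes on nested sparse sets of positions, as in the construction of symbolic extensions \cite{BFF,Dow}. The link between word complexity and dense sequences of positive entropy is due to Dou, Huang and Park \cite{DHP}. The new point is to make these modifications while bounding the number of words of \emph{all} lengths at once, including lengths much smaller than the blocks being modified. The main estimate is Lemma \ref{lem:uniform}(d).

Section \ref{sec:pre} fixes notation and proves the lower bounds. Theorems \ref{thm:vp} and \ref{thm:gen} are proved in Sections \ref{sec:vp} and \ref{sec:gen}. Section \ref{sec:mean} contains the proofs of Theorems \ref{thm:mean} and \ref{thm:seq}. A marker lemma is proved in Appendix \ref{app}.

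\section{Preliminaries}\label{sec:pre}

All intervals are intervals of integers, and logarithms are natural. A scale satisfies
\begin{equation}\label{eq:scale}
g(n)\le g(m)\le \frac mn\,g(n)\qquad(m\ge n).
\end{equation}

Fix an m.p.s.\ $(X,\B,\mu,T)$. We regard a partition as a measurable map $\xi\colon X\to\Sigma$ to a finite alphabet. The \emph{$\xi$-name} of $x$ on an interval $J$ is the word $\xi_J(x)=(\xi(T^ix))_{i\in J}$. Let $\La_n(\xi)$ be the set of words of length $n$ that occur as names with positive probability. Put $\La(\xi)=\bigcup_n\La_n(\xi)$ and $p_\xi(n)=\#\La_n(\xi)$. We always discard the null set of points having a name outside $\La(\xi)$. For a word $w$ or a set $\cV$ of words of the same length, $\mu[w]$ and $\mu[\cV]$ denote the corresponding probabilities.

Since $I_n^\alpha(Tx)\le I_{n+1}^\alpha(x)$, the function $\limsup_n I_n^\alpha/g(n)$ does not increase along orbits. By ergodicity it is a.e.\ constant, as stated above.

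\begin{lem}\label{lem:lower}
For every partition $\alpha$ we have $r_g(\alpha)\le\limsup_n\log p_\alpha(n)/g(n)$. Every zero-dimensional model $Z$ satisfies $r_g(\mu)\le\uh_g(Z)$ and $m_g(\mu)\le\lh_g(Z)$.
\end{lem}

\begin{proof}
For $\ep>0$ the set $\{I_n^\alpha>\log p_\alpha(n)+\ep g(n)\}$ has measure at most $e^{-\ep g(n)}$. As $\kappa(g)<\infty$, these bounds are summable along $n_j=\lceil(1+\ep)^j\rceil$. The Borel--Cantelli lemma, the monotonicity of $I_n^\alpha$ in $n$ and \eqref{eq:scale} give
\[
r_g(\alpha)\le(1+\ep)\Big(\limsup_n\frac{\log p_\alpha(n)}{g(n)}+\ep\Big).
\]
This proves the first assertion. Applying it to a generating chain of clopen partitions gives $r_g(\mu)\le\uh_g(Z)$.

Given $\alpha$ and $\ep$, choose a clopen partition $P$ with the same alphabet and $\mu\{\alpha\ne P\}<\ep^2$. By Markov's inequality, the $\alpha$-name and the $P$-name on $[0,n)$ are at distance less than $\ep$ with probability greater than $1-\ep$. Hence $\cN(\alpha,n,\ep)\le p_P(n)$ for all $n$.
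\end{proof}

\begin{lem}\label{lem:perturb}
Let $(\alpha_k)$ be a generating chain, and let $\gamma_k$ be partitions with $\sum_k\mu\{\gamma_k\ne\alpha_k\}<\infty$. Then the translates of the $\gamma_k$ generate $\B$.
\end{lem}

\begin{proof}
For a.e.\ $x$ we have $\gamma_k(x)=\alpha_k(x)$ for all large $k$, and $\alpha_k$ determines $\alpha_j$ for $j\le k$. So each $\alpha_j$ is measurable with respect to $\bigvee_k\gamma_k$.
\end{proof}

\begin{defn}
Let $R\ge K$. A partition $\xi\colon X\to\Sigma$ is \emph{$(K,\ep,R)$-uniform} if, for every $\cV\subset\Sigma^K$ and any two words of $\La_R(\xi)$, the proportions of their $R-K+1$ subwords of length $K$ that belong to $\cV$ differ by at most $\ep$.
\end{defn}

All our strictly ergodic zero-dimensional models come from the next lemma.

\begin{lem}\label{lem:limit}
Let $\beta_k\colon X\to\Sigma_k$ be a generating chain. Let $K_1<K_2<\cdots$ be integers and $\xi_j\colon X\to\Sigma_1\times\dots\times\Sigma_j$ partitions. Put $\zeta_j=(\xi_{j-1},\beta_j)$, where $\xi_0$ is trivial. Assume that for all $j\ge1$:
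\begin{enumerate}[\rm(i)]
\item $\mu\{\xi_j\ne\zeta_j\}\le2^{-j}$;
\item $\La_{K_j}(\xi_j)\subset\La_{K_j}(\zeta_j)$;
\item $\xi_j$ is $(K,2^{-j},R)$-uniform for some $K\ge K_j$ and $R\le K_{j+1}$.
\end{enumerate}
Then there is a strictly ergodic zero-dimensional model $Z$ with a refining sequence of clopen partitions $P_k$ such that
\begin{equation}\label{eq:limit}
p_{P_k}(n)\le p_{\xi_j}(n)\qquad(k\le j,\ n\le K_{j+1}),
\end{equation}
and the suprema defining $\uh_g(Z)$ and $\lh_g(Z)$ may be taken over the $P_k$.
\end{lem}

\begin{proof}
By (i), the first $k$ coordinates of $\xi_j$ stabilize a.e., as $j\to\infty$, to a partition $\omega_k$, and $\mu\{\omega_k\ne\zeta_k\}\le2^{1-k}$. The last coordinate of $\zeta_k$ is $\beta_k$, so $(\omega_k)$ is a generating chain by Lemma \ref{lem:perturb}. The map $x\mapsto(\omega_k(T^nx))_{k,n}$ is therefore an isomorphism onto a shift-invariant measure on a countable product of full shifts. Let $Z$ be the support of this measure and $P_k$ the clopen partition corresponding to $\omega_k$. The $P_k$-names in $Z$ are exactly the words of $\La(\omega_k)$. Every clopen partition is coarser than a join of finitely many translates of some $P_k$. With \eqref{eq:scale}, this gives the statement about the suprema.

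Let $n\le K_{j+1}$. By (ii), for each $i>j$ the first $j$ coordinates of a word in $\La_n(\xi_i)$ form a word in $\La_n(\xi_j)$. Passing to the limit, $\La_n(\omega_j)\subset\La_n(\xi_j)$. This gives \eqref{eq:limit}. It also shows that $\omega_j$ is $(K,2^{-j},R)$-uniform, with $K,R$ as in (iii).

The measure of a $P_j$-cylinder set of length $K$ under any invariant measure on $Z$ is an average of the proportions in the definition of uniformity. So two invariant measures differ by at most $2^{-j}$ on every union of such cylinders. Letting $j\to\infty$, we see that $Z$ is uniquely ergodic. Its measure has full support, so it is minimal.
\end{proof}

To modify names without creating new short words we use loops. Fix $w\in\La_K(\xi)$. A \emph{loop} is a non-empty word $u$ such that $uw\in\La(\xi)$ and $uw$ begins with $w$. If $w$ occurs in a name at positions $t<t'$, then the name on $[t,t')$ is a loop. If $u_1,\dots,u_m$ are loops, then $u_1\cdots u_mw$ begins with $w$, by induction on $m$. Hence in an infinite concatenation of loops each loop is followed by $w$, and we obtain:

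\begin{lem}\label{lem:loops}
Every subword of length $K$ of a bi-infinite concatenation of loops belongs to $\La_K(\xi)$.
\end{lem}

\section{Proof of Theorem \ref{thm:vp}}\label{sec:vp}

We first turn the almost sure bound into a bound on the number of names. We then make frequencies uniform while keeping that bound.

\subsection{Erasing rare names}

\begin{prop}\label{prop:erase}
Let $(\alpha_k)$ be a generating chain with $r_g(\alpha_k)\le c<\infty$ for all $k$. Then there is a generating chain $(\beta_k)$ with
\[
\limsup_{n\to\infty}\frac{\log p_{\beta_k}(n)}{g(n)}\le c+2\kappa(g)\qquad\text{for all }k.
\]
\end{prop}

\begin{proof}
Put $\theta_k=c+2^{-k}$. Call an interval $[a,a+\ell)$ \emph{$k$-rare} for $x$ if $I^{\alpha_k}_\ell(T^ax)>\theta_kg(\ell)$. Let $F_{k,n}$ be the set of $x$ for which $0$ lies in a $k$-rare interval of length at least $n$. We claim that $\mu(F_{k,n})\to0$ as $n\to\infty$.

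Choose $c'>c$ and $\eta>0$ with $c'(1+\eta)\le\theta_k$. The sets
\[
E_n=\{x\colon I_m^{\alpha_k}(x)>c'g(m)\text{ for some }m\ge n\}
\]
satisfy $\mu(E_n)\to0$. Suppose that $[a,a+\ell)\ni0$ is $k$-rare for $x$ and $\ell\ge n$. For $0\le i\le\eta\ell$, \eqref{eq:scale} gives
\[
I^{\alpha_k}_{\ell+i}(T^{a-i}x)\ge I^{\alpha_k}_\ell(T^ax)>\theta_kg(\ell)\ge c'g(\ell+i).
\]
So $T^tx\in E_n$ for more than $\eta\ell$ times $t$ in $[a-\lfloor\eta\ell\rfloor,0]$, an interval with at most $(1+\eta)\ell$ points. The maximal ergodic theorem for $T^{-1}$ yields $\mu(F_{k,n})\le(1+1/\eta)\mu(E_n)$. This proves the claim.

Choose $n_1<n_2<\cdots$ with $\mu(F_{k,n_k})\le2^{-k}$. An interval has \emph{level} $k$ if its length lies in $[n_k,n_{k+1})$, and it is then \emph{bad} if it is $k$-rare. Let $\gamma_k(x)$ be a new symbol $*$ if $0$ lies in a bad interval of level at least $k$, and let $\gamma_k(x)=\alpha_k(x)$ otherwise. Then $\mu\{\gamma_k\ne\alpha_k\}\le2^{1-k}$. By Lemma \ref{lem:perturb}, $\beta_k=\gamma_1\vee\dots\vee\gamma_k$ is a generating chain.

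We count the $\beta_k$-names on an interval $W=[0,n)$ of level $j\ge k$. If $W$ is bad, the name consists of stars. Otherwise the $\alpha_j$-name on $W$ has probability at least $e^{-\theta_jg(n)}$, so there are at most $e^{\theta_jg(n)}$ possibilities for it. It determines the $\alpha_i$-names on $W$ for $i\le j$, and hence all bad intervals contained in $W$.

Now consider the bad intervals that meet $W$ without being contained in it. Those of level at least $k$ together cover an initial and a final segment of $W$, for which there are at most $(n+1)^2$ choices. Those of level less than $k$ affect only the first and last $n_k$ positions. Therefore
\[
p_{\beta_k}(n)\le1+C_k(n+1)^2e^{\theta_jg(n)},
\]
with $C_k$ independent of $n$. As $n\to\infty$ we have $j\to\infty$ and $\theta_j\to c$.
\end{proof}

\subsection{Uniform frequencies}

In the next lemma the factor in (d) does not depend on $\xi$, $K$ or $\ep$. Property (e) shows that the same loss disappears at large lengths, so it will not accumulate when the lemma is iterated.

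\begin{lem}\label{lem:uniform}
Let $\xi\colon X\to\Sigma$ be a partition, $K\in\N$ and $0<\ep<1$. There is a partition $\xi'\colon X\to\Sigma$ such that
\begin{enumerate}[\rm(a)]
\item $\mu\{\xi'\ne\xi\}<\ep$;
\item $\La_K(\xi')\subset\La_K(\xi)$;
\item $\xi'$ is $(K,\ep,R)$-uniform for some $R$;
\item $p_{\xi'}(n)\le(n+1)^{10}p_\xi(n)$ for all $n\ge1$;
\item there is $C$ with $p_{\xi'\vee\zeta}(n)\le Cp_{\xi\vee\zeta}(n)$ for all partitions $\zeta$ and all $n\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
For a word $z$, let $\Delta(z)$ be the maximum over $\cV\subset\Sigma^K$ of
\[
\Big|\,\#\{\text{occurrences in $z$ of words of }\cV\}-\mu[\cV]\,|z|\,\Big|.
\]
Then
\begin{equation}\label{eq:Delta}
\Delta(z)\le|z|,\qquad \Delta(z_1\cdots z_m)\le\sum_{i=1}^m\big(\Delta(z_i)+K\big).
\end{equation}
Put $\eta=\ep/8$ and fix $w\in\La_K(\xi)$.

\smallskip
\emph{Fillers.} By the ergodic theorem there is a loop $u$ with $\Delta(u)+K\le\eta|u|$. Let $q=|u|\ge K$. For each residue $\rho$ modulo $q$ that is attained by the length of some loop of length at least $q$, fix one such loop $v_\rho$. Let $V=\max_\rho|v_\rho|\ge q$. If $\ell\ge3V$ is the length of a loop and $\rho$ is its residue, define the \emph{filler}
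\[
F_\ell=u\,v_\rho\,u^m,\qquad m=\frac{\ell-|v_\rho|}{q}-1\ge1 .
\]
It is a concatenation of loops and has length $\ell$. We need four facts.

\begin{enumerate}[(F1)]
\item Every subword $z$ of a filler satisfies $\Delta(z)\le\eta|z|+6V$. Indeed, $z$ consists of full copies of $u$ and at most three other pieces, each of length at most $V$.

\item The number of subwords of fillers of any given length is bounded by a constant $C_1$. Indeed, they are subwords of the finitely many eventually periodic sequences $uv_\rho uuu\cdots$.

\item Fillers have at most $s$ prefixes and at most $2s$ suffixes of length $s$. For prefixes, there is one if $s\le q$, and otherwise the prefix is determined by $\rho$. A suffix either lies inside the final power $u^m$, which gives one word, or is determined by $\rho$ and by $m<s/q$.

\item Fillers have at most $2(n+1)^2p_\xi(n)$ subwords of length $n$. Indeed, at most $p_\xi(n)$ of them lie inside a single piece $u$ or $v_\rho$. If $n\le q$, any other one crosses exactly one junction between pieces, and one side of that junction is a copy of $u$. This gives at most $2np_\xi(n)$ words. If $n>q$, any other one either crosses an end of $v_\rho$, which gives at most $2qn\le2n^2$ words, or lies in a power of $u$, which gives at most $q\le n$ words.
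\end{enumerate}

\smallskip
\emph{Definition of $\xi'$.} Let $N\ge8V$ and $L=\lceil1/\eta\rceil N$. Let $\Gamma(x)$ be the set of times $t$ such that $\xi_{[t,t+K)}(x)=w$ and
\[
\Delta\big(\xi_{[s,s+N)}(x)\big)+K\le\eta N\qquad\text{for all }s\in[t,t+L).
\]
Whether $t\in\Gamma(x)$ depends only on the $\xi$-name on $[t,t+2L)$.

For a.e.\ $x$, the ergodic theorem for $T$ and $T^{-1}$ gives $\max_{|s|\le2L}\Delta(\xi_{[s,s+N)}(x))=o(N)$, and $w$ occurs at positive and at negative times. So we can fix $N$ such that, with probability greater than $1-\ep$, the set $\Gamma(x)$ meets both $(-L/2,0]$ and $(0,L/2]$. By ergodicity $\Gamma(x)$ is then a.s.\ unbounded in both directions.

If $t<t'$ are consecutive points of $\Gamma(x)$, the name on $[t,t')$ is a loop. Call $[t,t')$ a \emph{gap} if $t'-t>L$. Replace the name on each gap by the filler of the same length. This rule commutes with the shift, so the resulting sequence is the name of $x$ for a partition $\xi'$. Property (a) holds by the choice of $N$, and (b) holds by Lemma \ref{lem:loops}.

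\smallskip
\emph{Proof of (c).} An interval of length $R$ splits into at most $R/L+2$ parts of gaps and at most $R/L+3$ runs outside the gaps. Every time outside the gaps lies in $[t,t+L)$ for some $t\in\Gamma(x)$. So the name on a run is a concatenation of words $z$ of length $N$ with $\Delta(z)+K\le\eta N$, followed by fewer than $N$ letters. By \eqref{eq:Delta} and (F1), each $z\in\La_R(\xi')$ satisfies
\[
\Delta(z)\le\eta R+(R/L+3)(6V+N+2K)\le3\eta R+6N.
\]
Since $6\eta<\ep$, (c) holds for large $R$.

\smallskip
\emph{Proof of (d).} Let $W=[0,n)$. If $W$ lies inside a gap, its $\xi'$-name is counted by (F4). Suppose it does not.

The $\xi$-name on $W$ determines $\Gamma(x)\cap[0,n-2L]$, and thus all gaps $[t,t')$ with $t,t'\in[0,n-2L]$. At most four other gaps meet $W$. Indeed, at most one has $t<0$, and at most three have $t'>n-2L$, because gaps are longer than $L$. The trace on $W$ of each of these four gaps is a possibly empty interval, for which there are at most $(n+1)^2/2$ choices.

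A trace containing neither $0$ nor $n-1$ is a whole gap, so its new content is determined by its length. A trace containing $0$ carries a suffix of a filler, and a trace containing $n-1$ carries a prefix. By (F3) and (F4),
\[
p_{\xi'}(n)\le\Big(\frac{(n+1)^8}{16}\cdot2n^2+2(n+1)^2\Big)p_\xi(n)\le(n+1)^{10}p_\xi(n).
\]

\smallskip
\emph{Proof of (e).} The $\xi$-name on $W$ determines the $\xi'$-name from the first point of $\Gamma(x)\cap[0,n-2L]$ up to the last one. The rest of $[0,n-2L]$ consists of at most two known intervals. On each of them the name is either unchanged or a subword of a filler. By (F2), each $\xi$-name on $W$ is compatible with at most $C=(1+C_1)^2(\#\Sigma)^{2L}$ names for $\xi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vp}]
The first inequality is in Lemma \ref{lem:lower}. For the second we may assume $r_g(\mu)<\infty$. Take $c>r_g(\mu)$, put $b=c+2\kappa(g)$, and let $(\beta_k)$ be given by Proposition \ref{prop:erase}. We construct partitions $\xi_j$ as in Lemma \ref{lem:limit}, with the additional property
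\begin{equation}\label{eq:ind}
\limsup_{n\to\infty}\frac{\log p_{\xi_j\vee\beta_k}(n)}{g(n)}\le b\qquad\text{for all }k.
\end{equation}
It holds for the trivial partition $\xi_0$. Set $K_0=R_0=0$.

Given $\xi_{j-1}$, put $\zeta_j=(\xi_{j-1},\beta_j)$. By \eqref{eq:ind} there is $K_j>\max\{K_{j-1},R_{j-1}\}$ such that
\[
\log p_{\zeta_j}(n)\le(b+2^{-j})g(n)\qquad(n\ge K_j).
\]
Apply Lemma \ref{lem:uniform} to $\zeta_j$, $K_j$ and $2^{-j}$. Call the resulting partition $\xi_j$, and let $R_j$ be the length in (c). Property (e) gives \eqref{eq:ind} for $\xi_j$, since the $\beta_k$ refine one another.

Let $Z$ be the model given by Lemma \ref{lem:limit}. For $j\ge k$ and $K_j\le n\le K_{j+1}$, \eqref{eq:limit} and (d) give
\[
\log p_{P_k}(n)\le(b+2^{-j})g(n)+10\log(n+1).
\]
Thus $\uh_g(Z)\le c+12\kappa(g)$. Let $c$ decrease to $r_g(\mu)$.
\end{proof}

\section{Proof of Theorem \ref{thm:gen}}\label{sec:gen}

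In this section $(Z,S)$ is an infinite strictly ergodic zero-dimensional t.d.s. Fix refining clopen partitions $P_1,P_2,\dots$ that separate points. If some clopen partition generates an infinite subshift, choose $P_1$ with this property. We identify a subset of $Z$ with its set of visit times along an orbit, and speak of the \emph{spacings} between consecutive visits.

We need markers that add little complexity, even at lengths comparable to their spacing. The proof of the next lemma is in Appendix \ref{app}.

\begin{lem}\label{lem:marker}
For each $N\in\N$ there is a clopen set $M_N\subset Z$ with spacings in $[N,2N)$ and the following property. If $[a,b)$ has length $\ell\ge N$, then each $P_1$-name on $[a,b+4N)$ is compatible with at most $6\ell^2$ patterns of visits to $M_N$ during $[a,b)$.
\end{lem}

\begin{prop}\label{prop:subshift}
Let $g$ be a scale with $g(n)=o(n)$.
\begin{enumerate}
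\item If $\uh_g(Z)<\infty$, the m.p.s.\ carried by $Z$ has a strictly ergodic subshift model $Y$ on three symbols with $\uh_g(Y)<\infty$.
\item If $\lh_g(Z)<\infty$, it has a strictly ergodic subshift model $Y$ on three symbols with $\lh_g(Y)\le12\lh_g(Z)+9\kappa(g)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G$ be a constant multiple of $g$ with $G(n)\ge\log(n+2)$ for all $n$. We take the constant so large that $\uh_G(Z)<1$ in case (1), and $G\ge4(\lh_g(Z)+1)g$ in case (2).

\smallskip
\emph{Construction.} We define clopen sets $Z=D_1\supset C_2\supset D_2\supset C_3\supset\cdots$ and continuous maps $\psi_k\colon Z\to\{0,1,2\}$, starting from $\psi_1=0$. At step $k$ we choose a large integer $N_k$ such that
\begin{equation}\label{eq:room}
\log p_{P_k}(3N_k)\le3G(N_k),
\end{equation}
and put $q_k=\lfloor N_k/(100G(N_k))\rfloor$. The choice is specified separately for the two cases below. As $G(n)=o(n)$, we can make $q_k$ as large as we wish.

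Suppose $k\ge2$, and let $d_k$ be the largest spacing of $C_k$. Let $Q_k$ be the clopen partition generated by $P_k$, $\psi_k$, $D_{k-1}$ and $C_k$. These are all known before $N_k$ is chosen, and we require $q_k\ge\max\{2d_k,N_{k-1}\}$. Define $D_k$ by moving each point of $M_{q_k}$ to the first point of $C_k$ at or after it. The spacings of $D_k$ lie strictly between $q_k/2$ and $3q_k$. The \emph{flag} of a point of $D_k$ is the preceding point of $D_{k-1}$. For $k=1$ we put $Q_1=P_1$ and only require $q_1\ge1$.

For every $k\ge1$, define $B_k$ by moving each point of $M_{N_k}$ to the first point of $D_k$ at or after it. A \emph{$k$-block} is an interval $[t,t')$ between consecutive points of $B_k$. Its length lies between $N_k/2$ and $3N_k$, so it contains at least $N_k/(6q_k)\ge16G(N_k)$ points of $D_k$. By \eqref{eq:room}, we can code the $P_k$-names of length $3N_k$ injectively by binary words of length $\lceil5G(N_k)\rceil$.

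To obtain $\psi_{k+1}$ from $\psi_k$, first write $1$ on the flags of $D_k$, if $k\ge2$. Then, on the successive points of $D_k$ in each $k$-block $[t,t')$, write
\[
2,\ 0,\ 0,\ \text{the code of the $P_k$-name on }[t,t+3N_k),\ 0,\dots,0 .
\]
Let $C_{k+1}$ consist of the third point of $D_k$ in each $k$-block. The flags of $D_{k+1}$ will therefore be among the second points.

The maps $\psi_k$ converge pointwise to a map $\psi$, which vanishes on $\bigcap_kD_k$. For $k\ge2$, $\psi$ differs from $\psi_k$ only on $D_k$ and on its flags.

\smallskip
\emph{The model.} The $\psi$-name of a point determines the point. Indeed, suppose that the visits to $D_k$ are known, and read $\psi$ along them. A visit belongs to $B_k$ exactly when it carries a $2$ and the visit two places earlier does not. This gives the $k$-blocks. Their codes give the whole $P_k$-name, and their second symbols give the visits to $D_{k+1}$. Induction from $D_1=Z$ recovers the $P_k$-name for every $k$.

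The map $\psi$ is continuous outside the closed null set $\bigcap_kD_k$. So the set of points whose $\psi$-name starts with a given word has null boundary. By unique ergodicity, the frequency of that word converges uniformly over all $\psi$-names. The closure of the set of $\psi$-names is thus a uniquely ergodic subshift. The support $Y$ of its measure is a strictly ergodic model. We now count the $\psi$-names on $W=[0,n)$ in two ranges, for $k\ge2$.

\smallskip
\emph{The range $q_k\le n\le N_k$.} Fix the $Q_k$-name on $[-n,6n)$. By Lemma \ref{lem:marker} there are at most $6(3n)^2$ patterns of $M_{q_k}$ on $[-n,2n)$. Each of them determines the points of $D_k$ and the flags in $W$. Only the symbols on $D_k\cap W$ remain unknown, and their number is at most
\[
\frac{2n}{q_k}+1\le400\,n\,\frac{G(N_k)}{N_k}+1\le400\,G(n)+1.
\]
Hence
\begin{equation}\label{eq:range1}
p_Y(n)\le54n^2\cdot3^{400G(n)+1}\,p_{Q_k}(7n).
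\end{equation}

\smallskip
\emph{The range $N_k\le n\le q_{k+1}$.} Fix the $Q_k$-name on $[-5n,6n)$. There are at most $6(7n)^2$ patterns on $[-5n,2n)$ for each of $M_{q_k}$ and $M_{N_k}$. These data determine $D_k$ on $[-4n,2n)$ and $B_k$ on $[-3n,2n)$, and the codes of all $k$-blocks meeting $W$. So they determine the $\psi_{k+1}$-name on $W$. The interval $W$ contains at most two points of $D_{k+1}$ and at most three of its flags, so $\psi$ and $\psi_{k+1}$ differ in at most five places of $W$. Hence, for an absolute constant $C$,
\begin{equation}\label{eq:range2}
p_Y(n)\le Cn^9\,p_{Q_k}(11n).
\end{equation}

\smallskip
\emph{Case (1).} Choose $N_k$ so large that $\log p_{Q_k}(m)\le G(m)$ for all $m\ge q_k$. Then \eqref{eq:room} holds. The two ranges cover all large $n$, so \eqref{eq:range1}, \eqref{eq:range2} and \eqref{eq:scale} give $\log p_Y(n)=O(G(n))$.

\smallskip
\emph{Case (2).} Choose a large $m$ with $\log p_{Q_k}(m)\le(\lh_g(Z)+1/k)g(m)$, and put $N_k=\lfloor m/11\rfloor$. By \eqref{eq:scale},
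\[
\log p_{Q_k}(11N_k)\le12\big(\lh_g(Z)+1/k\big)g(N_k).
\]
This implies \eqref{eq:room}, and \eqref{eq:range2} at $n=N_k$ gives the asserted bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
If (1) holds, the partition by the zero coordinate satisfies (2), by Lemma \ref{lem:lower}. If (2) holds, the constant chain $\alpha_k=\alpha$ gives (3). If (3) holds, Theorem \ref{thm:vp} gives a strictly ergodic zero-dimensional model $Z$ with $\uh_g(Z)<\infty$. It is infinite because $\mu$ has no atoms, and Proposition \ref{prop:subshift}(1) gives (1).
\end{proof}

\begin{cor}\label{cor:lip}
Let $(X,\B,\mu,T)$ be an m.p.s.\ on a complete separable metric space $(X,d)$, and let $g$ be a scale with $g(n)=o(n)$. Suppose that there are $C,D>0$ such that $d(T^nx,T^ny)\le e^{Cg(n)}d(x,y)$ for all $x,y$ and $n\ge1$, and such that for a.e.\ $x$ we have $\mu(B(x,r))\ge r^D$ for all small $r$. Then there is a strictly ergodic subshift model $Y$ with $\log p_Y(n)=O(g(n))$.
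\end{cor}

\begin{proof}
For each $x_0$, the monotone function $\rho\mapsto\mu(B(x_0,\rho))$ is differentiable at almost every $\rho$. At such a radius, $\mu\{x\colon|d(x,x_0)-\rho|\le r\}=O(r)$. Choose a countable base of balls with such radii, and let $\alpha_k$ be the partition generated by the first $k$ of them.

By the Borel--Cantelli lemma, for a.e.\ $x$ there is $c>0$ such that $|d(T^ix,x_0)-\rho|\ge c(i+1)^{-2}$ for all $i\ge0$ and each of these $k$ balls. Every point of $B(x,cn^{-2}e^{-Cg(n)})$ then has the same $\alpha_k$-name on $[0,n)$ as $x$. Thus $r_g(\alpha_k)\le D(C+2\kappa(g))$ for all $k$, and Theorem \ref{thm:gen} applies.
\end{proof}

Translation by $u^n$ on a quotient of a Lie group by a lattice, with a right-invariant metric, has Lipschitz constant at most $\|\mathrm{Ad}(u^n)\|$. This grows polynomially when $\mathrm{Ad}(u)$ is unipotent, so the corollary applies with $g(n)=\log(n+1)$.

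\section{Mean complexity and topological sequence entropy}\label{sec:mean}

\subsection{Complexity in the mean}

The following lemma converts a cover by Hamming balls into a bound on exact names of the same length.

\begin{lem}\label{lem:quantize}
Let $\xi\colon X\to\Sigma$ be a partition, $K\in\N$ and $0<\ep<1$. There are $\delta,C>0$ such that for every sufficiently large $n$ there is a partition $\xi'\colon X\to\Sigma$ with
\[
\mu\{\xi'\ne\xi\}<\ep,\qquad\La_K(\xi')\subset\La_K(\xi),\qquad p_{\xi'}(n)\le Cn^2\cN(\xi,n,\delta)^2 .
\]
\end{lem}

\begin{proof}
Fix $w\in\La_K(\xi)$ and a loop $u$. Let $d$ be the greatest common divisor of the lengths of all loops. Every large multiple of $d$ is the length of a concatenation of loops. For each multiple $\rho$ of $d$ in $[0,|u|)$, fix a concatenation of loops $v_\rho$ whose length is congruent to $\rho$ modulo $|u|$. Let $V=\max_\rho|v_\rho|$. Every multiple of $d$ that is at least $V$ is the length of a word $v_\rho u^m$, which we now call a filler. As in (F2), fillers have at most $C_1$ subwords of any given length, for some constant $C_1$.

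Choose $\delta<\ep/10$ with $4\delta K\le\mu[w]$. Fix $\cN=\cN(\xi,n,\delta)$ Hamming balls of radius $\delta$ whose union has measure greater than $1-\delta$. Call a word of $\La_n(\xi)$ \emph{good} if it lies in one of these balls, contains at least $\mu[w]n/2$ occurrences of $w$, and has occurrences of $w$ starting in both $[V,\ep n/8]$ and $[n-\ep n/8,n-K]$. For large $n$, the ergodic theorem shows that the set $U$ of points with a good name on $[0,n)$ has measure greater than $1-2\delta$.

Assign each good word to a ball containing it, and choose one good representative in each ball that is used. A good word differs from its representative in fewer than $2\delta n$ places. These places meet fewer than $2\delta Kn\le\mu[w]n/2$ occurrences of $w$, so the two words share an occurrence of $w$.

By the strong Rokhlin lemma \cite{Shi}, there is a set $F$ independent of $U$ such that $F,TF,\dots,T^{n-1}F$ are disjoint and $n\mu(F)>1-\delta$. Put $E=F\cap U$, so that $n\mu(E)>1-3\delta$.

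Suppose $T^tx\in E$, and let $z$ represent the name of $x$ on $[t,t+n)$. Let $a$ be the first position not less than $V$ at which $w$ starts in $z$, and let $b$ be the last such position. Write the loop $z_{[a,b)}$ on $[t+a,t+b)$.

The intervals left empty have length at least $V$, and their lengths are multiples of $d$. Indeed, all occurrences of $w$ in the name of $x$ are congruent modulo $d$, all occurrences of $w$ in a given $z$ are congruent modulo $d$, and the two words share an occurrence. Write fillers on these intervals. The result is the name of $x$ for a partition $\xi'$.

Lemma \ref{lem:loops} gives $\La_K(\xi')\subset\La_K(\xi)$, and $\mu\{\xi'\ne\xi\}\le3\delta+2\delta+\ep/4<\ep$. An interval of length $n$ meets at most two of the intervals $[t,t+n)$ with $T^tx\in E$. For each of the two there are at most $2n\cN$ choices of position and representative, counting absence as one choice. What remains consists of at most three subwords of fillers. Thus $p_{\xi'}(n)\le4C_1^3n^2\cN^2$.
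\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
The lower bound is in Lemma \ref{lem:lower}. Put $b=2m_g(\mu)+2\kappa(g)$, take any generating chain $(\beta_k)$, and start with the trivial partition $\xi_0$ and $K_1=1$.

Given $\xi_{j-1}$ and $K_j$, apply Lemma \ref{lem:quantize} to $\zeta_j=(\xi_{j-1},\beta_j)$, $K_j$ and $2^{-j-1}$. By the definition of $m_g(\mu)$, we can choose the length $n_j\ge K_j$ so that the resulting partition $\zeta_j'$ satisfies
\[
\log p_{\zeta'_j}(n_j)\le(b+2^{-j})g(n_j).
\]
Apply Lemma \ref{lem:uniform} to $\zeta_j'$, with $K=n_j$ and $\ep=2^{-j-1}$. This gives $\xi_j$ and a length $R\ge n_j$, and we put $K_{j+1}=R+1$.

The hypotheses of Lemma \ref{lem:limit} hold, and $p_{\xi_j}(n_j)\le p_{\zeta_j'}(n_j)$. By \eqref{eq:limit} we obtain a strictly ergodic zero-dimensional model $Z$ with $\lh_g(Z)\le b$. Proposition \ref{prop:subshift}(2) gives a subshift model with
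\[
\lh_g(Y)\le12b+9\kappa(g)=24m_g(\mu)+33\kappa(g).\qedhere
\]
\end{proof}

\subsection{Topological sequence entropy}

For a zero-dimensional t.d.s.\ and $A=\{a_1<a_2<\cdots\}$, the topological sequence entropy is
\[
h^A(S)=\sup_P\limsup_{n\to\infty}\frac1n\log\#\bigvee_{i=1}^nS^{-a_i}P,
\]
where $P$ runs over the finite clopen partitions and only non-empty atoms are counted. The next lemma is a form of the description of entropy dimension in \cite{DHP}. We include a proof of the version we need.

\begin{lem}\label{lem:snull}
A zero-dimensional t.d.s.\ is $s$-null if and only if $\log p_P(n)\le n^{s+o(1)}$ for every finite clopen partition $P$.
\end{lem}

\begin{proof}
If the bound holds and $a_i=O(i^t)$ with $st<1$, then $\log p_P(a_n+1)=o(n)$, so $h^A(S)=0$.

Suppose that the bound fails. Every $P$ is a join of two-set clopen partitions, so there are a two-set clopen partition $P$ and $\sigma\in(s,1)$ with $\log p_P(n)\ge n^\sigma$ for infinitely many $n$. By the Sauer--Shelah lemma \cite{Sau,She}, a family of binary words of length $n$ has at most $(n+1)^d$ members, where $d$ is the largest size of a set of positions on which it shows every pattern. So for each such $n$ there is $E_n\subset[0,n)$ with $\#E_n\ge n^\sigma/\log(n+1)$ on which the $P$-names show every pattern.

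Fix $\tau\in(s,\sigma)$ and a rapidly increasing sequence $(n_j)$ of these lengths, and put
\[
A=\{\lfloor i^{1/\tau}\rfloor\colon i\ge1\}\cup\bigcup_j(E_{n_j}+n_j).
\]
Then $a_i\le i^{1/\tau}$, and $\#(A\cap[0,2n_j))\le2\#E_{n_j}$ for large $j$. Hence $h^A(S)\ge\frac12\log2$. As $s/\tau<1$, the system is not $s$-null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seq}]
The implications (1)$\Rightarrow$(2) and (4)$\Rightarrow$(3) are trivial. Since $H_n(P)\le\log p_P(n)$, Lemma \ref{lem:snull} gives (1)$\Rightarrow$(4) and (2)$\Rightarrow$(3).

Assume (3). Taking finite joins, we get a generating chain $(\alpha_k)$ with $H_n(\alpha_k)\le n^{s+o(1)}$ for each $k$. By Markov's inequality and the Borel--Cantelli lemma, for a.e.\ $x$ we have $I^{\alpha_k}_{2^j}(x)\le j^2H_{2^j}(\alpha_k)$ for all large $j$. Hence, for all large $n$,
\[
I_n^{\alpha_k}(x)\le f_k(n):=(1+\log_2n)^2H_{2n}(\alpha_k).
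\]
Note that $f_k(n)=o(n^t)$ for every $t>s$.

Choose numbers $t_m\in(s,1)$ decreasing to $s$. Choose $c_m$ such that, for all $n$, the value $c_mn^{t_m}$ is at least $\log(n+1)$ and at least $f_k(n)$ for every $k\le m$. Then
\[
g(n)=\inf_m c_mn^{t_m}
\]
is a scale with $g(n)\le n^{s+o(1)}$. For each $k$ we have $f_k(n)\le g(n)$ for all large $n$, so $r_g(\mu)\le1$. Theorem \ref{thm:gen} gives a strictly ergodic subshift model with $\log p_Y(n)\le n^{s+o(1)}$. It is $s$-null by Lemma \ref{lem:snull}, which proves (1).
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:marker}}\label{app}

We first find a non-empty clopen set $A$ with spacings at least $N$ and the following property. The visits to $A$ during an interval $[a,b')$ are determined by the $P_1$-name on $[a,b'+3N)$ together with the first visit in $[a,b')$, if there is one.

Suppose that $P_1$ generates an infinite subshift. This subshift is minimal, so it has no periodic point. We claim that it contains a word of length $3N$ with no period smaller than $N$.

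Otherwise take a point $y$ of the subshift, and let $\pi(t)<N$ be the least period of $y_{[t,t+3N)}$. The theorem of Fine and Wilf \cite{FW} says that a word of length at least $\pi+\pi'$ with periods $\pi$ and $\pi'$ has period $\gcd(\pi,\pi')$. So the overlap of two consecutive windows has period $\gcd(\pi(t),\pi(t+1))$. The overlap contains a full period of each window, so both windows have this period. Thus $\pi(t)=\pi(t+1)$ for all $t$, and $y$ is periodic, a contradiction.

Let $A$ be the cylinder of the word given by the claim. Two occurrences of this word are at distance at least $N$, and they can be read from the $P_1$-name.

In the remaining case every clopen partition generates a single periodic orbit. Since $Z$ is infinite, the periods are unbounded. So there is a clopen set $A$ whose visit times form an arithmetic progression with a fixed difference at least $N$. The first visit then determines all the others.

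In both cases call the visits to $A$ \emph{anchors}. Between consecutive anchors $t<t'$, mark those of the times $t,t+N,t+2N,\dots$ that do not exceed $t'-N$. By minimality the spacings of $A$ are bounded, so the marked times are the visits to a clopen set $M_N$. Its spacings lie in $[N,2N)$.

If $t$ is marked, the next marked time is the anchor in $(t,t+2N)$ when there is one, and is $t+N$ otherwise. So the marked times in $[a,b)$ are determined by the first of them and by the anchors in $[a,b+N)$. Given the $P_1$-name on $[a,b+4N)$, there are therefore at most $(\ell+1)(\ell+N+1)\le6\ell^2$ possibilities. \qed

\end{document}
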